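\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathscr V}
\newcommand{\N}{\mathscr N}
\newcommand{\LL}{\mathscr L}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathbb A}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\y}{\mathbf y}
\newcommand{\rr}{\mathbf r}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title[Mixing of metastable diffusions: a short proof]{A short proof of the
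mixing asymptotics for metastable diffusions with Gibbs invariant distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of J.~Lee's theorems on the slow mixing
of small-noise diffusions with a Gibbs invariant distribution: convergence in
total variation at every metastable time scale, the limit of the distance to
equilibrium, and the sharp asymptotics of the mixing time. The original proof
builds on the multiscale limit theorem of Landim, Lee and Seo, which is not
needed here. We use the Ornstein--Uhlenbeck approximation at critical points
and one integration by parts, which identifies the resolvent in total
variation at every scale.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{total variation distance} of two probability measures is
\[
\|\alpha-\beta\|:=\sup_A|\alpha(A)-\beta(A)|\,.
\]
It is convex in $(\alpha,\beta)$, and applying a Markov kernel to both
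measures cannot increase it. The \emph{mixing time} of an ergodic Markov
process is the time it needs, from the worst starting point, to come within a
given distance of its invariant distribution. We write
$\alpha_\e\approx\beta_\e$ if $\|\alpha_\e-\beta_\e\|\to0$ as $\e\to0$. For
positive numbers, $s_\e\prec t_\e$ means $s_\e/t_\e\to0$.

\subsection{Metastable diffusion processes}
This article concerns the diffusion in $\R^d$
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sqrt{2\e}\,dw_t\,,\qquad b=-(\nabla U+\ell)\,,\qquad
\nabla\cdot\ell=0\,,\quad\nabla U\cdot\ell=0\,,
\end{equation}
where $w$ is a Brownian motion. Its invariant distribution is the Gibbs
measure $\mu_\e(dx)=Z_\e^{-1}e^{-U(x)/\e}dx$.

\subsection{Slow mixing and metastability}
If $U$ has several local minima, transitions between them are exponentially
rare \cite{FW}. Landim, Lee and Seo \cite{LLS1,LLS2} found time scales
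$\theta_\e^{(1)}\prec\dots\prec\theta_\e^{(\q)}$ at each of which these
transitions converge to a finite Markov chain. Lee \cite{Lee} strengthened the
convergence to total variation and deduced the asymptotics of the mixing time.
His proof imports from \cite{LLS1,LLS2} the convergence of finite-dimensional
distributions, a local ergodic theorem, and several exit and hitting
estimates. It then verifies, scale by scale, a mixing condition for diffusions
reflected at the boundaries of wells.

\subsection{Main contribution of this article}
We prove the three main theorems of \cite{Lee}, under the same hypotheses,
without using any result of \cite{Lee,LLS1,LLS2}. Apart from textbook tools,
we quote only the invariance of $\mu_\e$ and the inertia theorem for matrices.
There are three simplifications.
\begin{itemize}
\item All local estimates come from the Ornstein--Uhlenbeck approximation over
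a \emph{fixed} time, together with the Lyapunov functions $U$ and $e^{U/2\e}$.
No reflected process or large deviation bound appears.
\item We compute the resolvent directly in total variation. The classical
exponential formula for semigroups then gives convergence at fixed times, so
trace processes of the diffusion and tightness on path space are unnecessary.
\item Near a saddle, the solution of the resolvent equation has an explicit
Gaussian profile. Testing the equation against a plain cutoff therefore gives
one flux identity, valid at every scale, with the Eyring--Kramers constants in
it. No approximate equilibrium potential has to be constructed.
\end{itemize}
A reader who grants the limit theorem of \cite{LLS2}, as \cite{Lee} does, needs
only Sections \ref{s:tv}--\ref{s:local} (see Remark \ref{r:LLS}). Section
\ref{s:res} and the appendix remove that input as well.

\subsection{Related works}
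The theorems are Lee's, and Section \ref{s:mix} follows his way of deducing the
last two from the first. The hierarchy of chains is that of \cite{LLS2}.
Metastable convergence in total variation for Markov chains goes back to
\cite{LLM}, and Kim and Lee \cite{KL} recently adapted the scheme of \cite{Lee}
to the Curie--Weiss--Potts model.

The resolvent approach to metastability is due to Landim, Marcondes and Seo
\cite{LMS}. The idea of reading off the limiting rates by integrating an
equation against a test function adapted to the wells comes from
\cite{ST,RS,LS2,LLS1,LLS2}. Linearization at scale $\sqrt\e$ underlies the work
of Barrera and Jara \cite{BJ} at a stable point, and the Gaussian choice of exit
direction at a saddle is known from Kifer \cite{Kif} and Bakhtin \cite{Bak}.
Lemma \ref{l:semi} is a form of the Trotter--Kato argument \cite[Ch.~1]{EK}.

\section{Model and results}

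\subsection{Model}
Let $U\in C^3(\R^d)$ be a Morse function and let $\ell\in C^2(\R^d;\R^d)$ be
as in \eqref{sde}. Assume that, as $|x|\to\infty$,
\begin{equation}\label{growth}
\frac{U(x)}{|x|}\to\infty\,,\qquad \frac{x}{|x|}\cdot\nabla U(x)\to\infty\,,
\qquad |\nabla U(x)|-2\Delta U(x)\to\infty\,.
\end{equation}
Then $X$ does not explode and $\mu_\e$ is invariant \cite[Section 2]{LS1}. We
denote the semigroup by $P_t$ and the generator by $\LL=b\cdot\nabla+\e\Delta$.
There are finitely many critical points. Let $\M_0$ be the set of local minima,
assumed to have at least two elements, and $\M_\star$ the set of global minima.

Since $\nabla U\cdot b=-|\nabla U|^2$, every bounded half-orbit of
$\dot x=b(x)$ converges to a critical point. Let $\D(m)$ be the (open) domain of
attraction of $m\in\M_0$. At a critical point $c$, put $\HH=\nabla^2U(c)$,
$\A=Db(c)$ and $U_0(y)=\frac12y\cdot\HH y$. Expanding
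$\nabla U\cdot b=-|\nabla U|^2$ to second order gives $b(c)=0$ and
\begin{equation}\label{lyap}
\HH\A+\A^{\mathsf T}\HH=-2\HH^2\,,\qquad\text{that is,}\qquad
\A\HH^{-1}+\HH^{-1}\A^{\mathsf T}=-2I\,.
\end{equation}
The inertia theorem \cite{OS} states that if $G$ is symmetric and
$\A G+G\A^{\mathsf T}$ is negative definite, then $\A$ has no eigenvalue on the
imaginary axis, and has as many eigenvalues with positive real part as $G$ has
negative eigenvalues. Thus $\A$ is stable exactly at the minima. At a
\emph{saddle} $\sigma$, that is, a critical point of index one, $\A$ has a
single unstable eigenvalue $\kappa_\sigma>0$, and two orbits leave $\sigma$.

\begin{assumption}\label{ass}
Both orbits leaving any saddle converge to local minima, which we call the
\emph{ends} of the saddle.
\end{assumption}

These hypotheses are in force throughout. For $m\in\M_0$, $M\subset\M_0$ and a
saddle $\sigma$, set
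\[
\nu(m)=\frac1{\sqrt{\det\nabla^2U(m)}}\,,\qquad \nu(M)=\sum_{m\in M}\nu(m)\,,
\qquad\omega(\sigma)=\frac{\kappa_\sigma}{2\pi\sqrt{-\det\nabla^2U(\sigma)}}\,.
\]

\subsection{Tree-structure}
A \emph{well} of height $H\le\infty$ is a connected component $W$ of
$\{U<H\}$. Its \emph{bottom} is the set of minimizers of $U$ in $W$, and its
\emph{depth} is $H-\min_WU$. An \emph{exit} of $W$ is a saddle $\sigma$ with
$U(\sigma)=H$ and exactly one end in $W$. We call that end $\sigma^-$ and the
other one $\sigma^+$. If $M$ is the bottom of some well, let $W(M)$ be the
largest such well, $\Xi(M)$ its depth, and $U(M)$ the value of $U$ on $M$.

For each level $p$ we define a partition $\V^{(p)}\cup\N^{(p)}$ of $\M_0$ into
bottoms, called \emph{states}. Functions of the state are viewed as functions
on $\M_0$. Let $\V^{(1)}$ consist of the singletons and let
$\N^{(1)}=\varnothing$. Given level $p$, put
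$d^{(p)}=\min\{\Xi(M):M\in\V^{(p)}\}$, and let $\widehat\y^{(p)}$ be the Markov
chain on the states with generator
\begin{equation}\label{gen}
\widehat{\mathfrak L}^{(p)}f(M)=\frac{\mathbf 1\{\Xi(M)\le d^{(p)}\}}{\nu(M)}
\sum_{\sigma\text{ exit of }W(M)}\omega(\sigma)\,[f(\sigma^+)-f(M)]\,.
\end{equation}
Let $\y^{(p)}$ be its trace on $\V^{(p)}$, that is, the chain with the time
spent in $\N^{(p)}$ deleted. If $\y^{(p)}$ has only one closed irreducible
class, we stop and set $\q=p$. Otherwise, the union of the states in each such
class becomes an element of $\V^{(p+1)}$, and $\N^{(p+1)}$ consists of
$\N^{(p)}$ and the transient states of $\y^{(p)}$.

\begin{lemma}\label{l:tree}
The recursion is well defined and stops, and
$0<d^{(1)}<\dots<d^{(\q)}<\infty$. At each level $p$, all states are bottoms,
$\Xi<d^{(p)}$ on $\N^{(p)}$, and $\widehat\y^{(p)}$ reaches $\V^{(p)}$ from
every state.
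\end{lemma}

Appendix \ref{app} proves this lemma and checks that the chains are those of
\cite{LLS2,Lee}. Put $\theta_\e^{(p)}=e^{d^{(p)}/\e}$ and
$\theta_\e^{(0)}=1/\e$. Let $Q^{(p)}_t$ be the transition matrix of $\y^{(p)}$.
Let $\fa_m^{(p-1)}$ be the law of the first state of $\V^{(p)}$ visited by
$\widehat\y^{(p)}$ when it starts from the state containing $m$. In particular
$\fa_m^{(p-1)}=\delta_M$ if $m\in M\in\V^{(p)}$.

\subsection{Main result on metastability}
Fix $r_0>0$ such that, for each $m\in\M_0$, the component of
$\{U\le U(m)+2r_0\}$ containing $m$ has no other critical point. The
\emph{valley} $\E(m)$ is the component of $\{U\le U(m)+r_0\}$ containing $m$. It
is a compact subset of $\D(m)$. Write $\E(M)=\bigcup_{m\in M}\E(m)$, let $\pi_M$
be $\mu_\e$ conditioned on $\E(M)$, and put $\pi_m=\pi_{\{m\}}$.

\begin{theorem}[{\cite[Theorem 2.5]{Lee}}]\label{t:tv}
Let $1\le p\le\q$, $m\in\M_0$ and $x\in\D(m)$. Let $0<t_1<\dots<t_n$ and
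$t_{j,\e}\to t_j$. Then the law under $\PP_x$ of
$(X_{\theta_\e^{(p)}t_{j,\e}})_{j\le n}$ is at total variation distance $o(1)$
from
\[
\sum_{M_1,\dots,M_n\in\V^{(p)}}
\PP\big[\y^{(p)}(t_j)=M_j\text{ for all }j\big]\;
\pi_{M_1}\otimes\dots\otimes\pi_{M_n}\,,
\]
where $\y^{(p)}$ has initial law $\fa_m^{(p-1)}$.
\end{theorem}

\subsection{Main result on mixing}
For $M\in\V^{(p)}$, let $\nu^{(p)}(M)=\nu(M)/\nu(\M_\star)$ if
$M\subset\M_\star$, and $\nu^{(p)}(M)=0$ otherwise.

\begin{theorem}[{\cite[Theorem 2.7]{Lee}}]\label{t:dist}
Let $1\le p\le\q$ and $m\in\M_0$.
\begin{enumerate}
\item If $x\in\D(m)$ and $t>0$, then
$\|\delta_xP_{\theta_\e^{(p)}t}-\mu_\e\|\to\|\fa_m^{(p-1)}Q_t^{(p)}-\nu^{(p)}\|$.
\item If $x\in\D(m)$ and $\theta_\e^{(p-1)}\prec\varrho_\e\prec\theta_\e^{(p)}$,
then $\|\delta_xP_{\varrho_\e}-\mu_\e\|\to\|\fa_m^{(p-1)}-\nu^{(p)}\|$.
\item If $x\in\R^d$ and $\varrho_\e\succ\theta_\e^{(\q)}$, then
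$\|\delta_xP_{\varrho_\e}-\mu_\e\|\to0$.
\end{enumerate}
\end{theorem}

Let $K$ be a compact set containing $\M_0$, for example the set $\{U\le H\}$,
$H$ large, used in \cite{Lee}. Define
\[
D_\e(t)=\sup_{x\in K}\|\delta_xP_t-\mu_\e\|\,,\qquad
D(t)=\max_{M\in\V^{(\q)}}\|Q_t^{(\q)}(M,\cdot)-\nu^{(\q)}\|\,,
\]
and the mixing times $T_\e^{\rm mix}(\delta)=\inf\{t\ge0:D_\e(t)\le\delta\}$ and
$\mathfrak T^{\rm mix}(\delta)=\inf\{t\ge0:D(t)\le\delta\}$.

\begin{theorem}[{\cite[Theorem 2.11]{Lee}}]\label{t:mix}
For every $\delta>0$,
$T_\e^{\rm mix}(\delta)/\theta_\e^{(\q)}\to\mathfrak T^{\rm mix}(\delta)$.
\end{theorem}

\subsection*{Organization of the article}
Section \ref{s:tv} derives Theorem \ref{t:tv} from two propositions, and
Section \ref{s:mix} proves Theorems \ref{t:dist} and \ref{t:mix}. The two
propositions are proved in Sections \ref{s:local} and \ref{s:res}. Constants
$C$ do not depend on $\e$ and may change from line to line.

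\section{Convergence in total variation distance}\label{s:tv}

For a probability $\alpha$ on $\V^{(p)}$, write
$\pi[\alpha]=\sum_M\alpha(M)\pi_M$. The valleys are disjoint, so
$\|\pi[\alpha]-\pi[\beta]\|=\|\alpha-\beta\|$. By Laplace's method, for every
bottom $M$,
\begin{equation}\label{laplace}
\pi_M\approx\sum_{m\in M}\frac{\nu(m)}{\nu(M)}\,\pi_m\,,\qquad\text{and}\qquad
\mu_\e\approx\pi_{\M_\star}\,.
\end{equation}

\subsection{Two propositions}
When the level $p$ is fixed, we write $\theta$, $Q_t$, $\fa_m$ for
$\theta_\e^{(p)}$, $Q_t^{(p)}$, $\fa_m^{(p-1)}$. For $\lambda>0$, consider the
Markov kernels
\[
R_\lambda=\int_0^\infty\lambda e^{-\lambda t}P_{\theta t}\,dt\,,\qquad
\rr_\lambda=\int_0^\infty\lambda e^{-\lambda t}Q_t\,dt\,.
\]

\begin{proposition}[Local equilibrium]\label{p:local}
Let $K\subset\R^d$ be compact.
\begin{enumerate}
\item If $K\subset\D(m)$, then $\delta_xP_t\approx\pi_m$ uniformly in $x\in K$
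and $t\in[1/\e,2/\e]$.
\item In general, there are probabilities $\gamma_{\e,x}$ on $\M_0$ such that
$\delta_xP_{2/\e}\approx\sum_m\gamma_{\e,x}(m)\pi_m$ uniformly in $x\in K$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Resolvent]\label{p:res}
For all $1\le p\le\q$, $\lambda>0$ and $m\in\M_0$, we have
$\pi_mR_\lambda\approx\pi[\fa_m\rr_\lambda]$.
\end{proposition}

\begin{remark}\label{r:LLS}
The main theorem of \cite{LLS2} gives, for $t>0$, the weak convergence of
$\delta_mP_{\theta t}$ to
$\sum_M(\fa_mQ_t)(M)\sum_{m'\in M}\frac{\nu(m')}{\nu(M)}\delta_{m'}$. If this
is granted, integration in $t$ gives the limiting masses of the valleys under
$\delta_mR_\lambda$. Proposition \ref{p:res} then follows at once from
Proposition \ref{p:local}(1) and \eqref{laplace}:
$\pi_mR_\lambda\approx\delta_mR_\lambda P_{1/\e}\approx\pi[\fa_m\rr_\lambda]$.
We do not rely on this remark.
\end{remark}

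\subsection{From the resolvent to the semigroup}
\begin{lemma}\label{l:semi}
If $M\in\V^{(p)}$ and $t_\e\to t\in[0,\infty)$, then
$\pi_MP_{\theta t_\e}\approx\pi[Q_t(M,\cdot)]$.
\end{lemma}

\begin{proof}
Shifting an exponential time of rate $\lambda$ by $s$ changes its law by at
most $\lambda s$. Hence
$\|\pi_MR_\lambda P_{\theta s}-\pi_MR_\lambda P_{\theta s'}\|\le\lambda|s-s'|$,
and therefore
\begin{equation}\label{equi}
\|\pi_MP_{\theta s}-\pi_MP_{\theta s'}\|
\le2\|\pi_MR_\lambda-\pi_M\|+\lambda|s-s'|\,.
\end{equation}
Proposition \ref{p:res} and \eqref{laplace} give
$\pi_MR_\lambda\approx\pi[\rr_\lambda(M,\cdot)]$. So the first term on the
right tends to $2(1-\rr_\lambda(M,M))$, which vanishes as $\lambda\to\infty$.
This settles the case $t=0$.

For $t>0$, let $\Gamma$ be a sum of $n$ independent exponential variables of
rate $n/t$, so that $\EE|\Gamma-t|\le t/\sqrt n$. Iterating the resolvent
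approximation $n$ times gives
\[
\EE[\pi_MP_{\theta\Gamma}]=\pi_M(R_{n/t})^n\approx\pi\big[\EE Q_\Gamma(M,\cdot)\big]\,.
\]
By \eqref{equi} with $s=t_\e$ and $s'=\Gamma$,
\[
\limsup_{\e\to0}\big\|\pi_MP_{\theta t_\e}-\pi[Q_t(M,\cdot)]\big\|
\le2(1-\rr_\lambda(M,M))+\frac{\lambda t}{\sqrt n}
+\EE\|Q_\Gamma(M,\cdot)-Q_t(M,\cdot)\|\,.
\]
Let $n\to\infty$ and then $\lambda\to\infty$.
\end{proof}

\subsection{Generalization of starting points}
\begin{lemma}\label{l:start}
If $m\in\M_0$ and $\varrho_\e\succ\theta_\e^{(p-1)}$, then
$\pi_mP_{\varrho_\e}\approx\pi[\fa_m^{(p-1)}]P_{\varrho_\e}$.
\end{lemma}

\begin{proof}
For $p=1$ the two sides are equal. Assume the claim at a level $p<\q$. By Lemma
\ref{l:semi}, $\pi_{m'}P_{\theta s}\approx\pi[\fa_{m'}Q_s]$ for all
$m'\in\M_0$ and $s>0$. For $M\in\V^{(p+1)}$, let $\varpi_M$ be the stationary
law of the closed class of $\y^{(p)}$ that forms $M$. As $s\to\infty$, we have
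$\fa_{m'}Q_s\to\varpi_M$ for $m'\in M$, and
$\fa_mQ_s\to\sum_M\alpha(M)\varpi_M$ for some probability $\alpha$ on
$\V^{(p+1)}$. Since $\pi_M$ is a mixture of the $\pi_{m'}$ with $m'\in M$,
\[
\lim_{s\to\infty}\limsup_{\e\to0}\|\pi_mP_{\theta s}-\pi[\alpha]P_{\theta s}\|=0\,.
\]
By contraction, $\pi_mP_{\varrho_\e}\approx\pi[\alpha]P_{\varrho_\e}$ whenever
$\varrho_\e\succ\theta_\e^{(p)}$.

It remains to identify $\alpha$. Taking $\varrho_\e=t\theta_\e^{(p+1)}$ and
integrating in $t$ gives $\pi_mR_\lambda\approx\pi[\alpha]R_\lambda$ at level
$p+1$. By Proposition \ref{p:res}, $\fa_m^{(p)}\rr_\lambda=\alpha\rr_\lambda$.
The matrix $\rr_\lambda$ is invertible, so $\alpha=\fa_m^{(p)}$.
\end{proof}

Let $\varrho_\e\succ\theta_\e^{(p-1)}$ and $\varrho_\e/\theta\to t\in[0,\infty)$.
Then $\varrho_\e-1/\e$ and $\varrho_\e-2/\e$ have the same two properties, so
Proposition \ref{p:local} and the two lemmas give
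\begin{align}
\delta_xP_{\varrho_\e}&\approx\pi[\fa_mQ_t]
&&\text{uniformly on compact subsets of }\D(m)\,,\label{one}\\
\delta_xP_{\varrho_\e}&\approx\textstyle\sum_m\gamma_{\e,x}(m)\,\pi[\fa_mQ_t]
&&\text{uniformly on compact subsets of }\R^d\,.\label{two}
\end{align}

\begin{proof}[Proof of Theorem \ref{t:tv}]
The case $n=1$ is \eqref{one}. The law of $n+1$ positions is obtained from that
of the first $n$ by applying the kernel $P_{\theta(t_{n+1,\e}-t_{n,\e})}$ to the
last one. By induction, we may replace the law of the first $n$ by its
approximation, at a cost $o(1)$. In the term indexed by $M_1,\dots,M_n$, the
last position then lies in $\E(M_n)$. On this set the kernel is uniformly
within $o(1)$ of $\pi[Q_{t_{n+1}-t_n}(M_n,\cdot)]$, by \eqref{one}. This gives
the claim for $n+1$.
\end{proof}

\section{Distance to equilibrium and mixing time}\label{s:mix}

Since $\mu_\e=\mu_\e R_\lambda$, Proposition \ref{p:res} and \eqref{laplace}
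show that $\mu_\e$ concentrates on the valleys of the states in $\V^{(p)}$. So
every global minimum belongs to such a state. As $U$ is constant on states,
$\nu^{(p)}$ is a probability and $\mu_\e\approx\pi[\nu^{(p)}]$. The invariance
of $\mu_\e$ and Lemma \ref{l:semi} then give $\nu^{(p)}Q_t=\nu^{(p)}$.

Take $p=\q$. Convexity and \eqref{two} bound
$\limsup D_\e(\theta t)$ by $D(t)$, and \eqref{one} with $x\in\M_0$ gives the
matching lower bound. Thus
\begin{equation}\label{profile}
D_\e(\theta_\e^{(\q)}t)\to D(t)\qquad(t>0)\,.
\end{equation}
The chain $\y^{(\q)}$ has a single closed class. Hence, for $s>0$, some column
of $Q_s$ has all its entries at least $c_s\in(0,1)$, and Doeblin's contraction
gives
\begin{equation}\label{doeblin}
D(t+s)\le(1-c_s)D(t)\qquad(t\ge0)\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:dist}]
Parts (1) and (2) follow from $\mu_\e\approx\pi[\nu^{(p)}]$ and \eqref{one},
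with $t>0$ and $t=0$ respectively. For (3), take $K=\M_0\cup\{x\}$. Since
$D_\e$ is nonincreasing, \eqref{profile} gives
$\limsup D_\e(\varrho_\e)\le D(t)$ for every $t>0$. By \eqref{doeblin},
$D(t)\to0$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mix}]
For $t<\mathfrak T^{\rm mix}(\delta)$ we have $D(t)>\delta$. For
$t>\mathfrak T^{\rm mix}(\delta)$, continuity of $D$ and \eqref{doeblin} give
$D(t)<\delta$. The claim follows from \eqref{profile} and the monotonicity of
$D_\e$.
\end{proof}

\section{Proof of Proposition \ref{p:local}}\label{s:local}

We use the identities
\begin{equation}\label{barrier}
\LL U=\e\Delta U-|\nabla U|^2\,,\qquad
\LL e^{U/2\e}=\Big(\frac{\Delta U}2-\frac{|\nabla U|^2}{4\e}\Big)e^{U/2\e}\,.
\end{equation}
At a critical point $c$, let $Y$ solve $dY_t=\A Y_t\,dt+\sqrt2\,dw_t$. Given
$Y_0=y$, the vector $Y_T$ is Gaussian with mean $e^{T\A}y$ and, by
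\eqref{lyap}, covariance
\begin{equation}\label{cov}
2\int_0^Te^{s\A}e^{s\A^{\mathsf T}}ds=\HH^{-1}-e^{T\A}\HH^{-1}e^{T\A^{\mathsf T}}\,.
\end{equation}

\begin{lemma}\label{l:OU}
Fix $T>0$, and let $X_0=c+\sqrt\e\,y$ and $Y_0=y$. The laws of $X_T$ and
$c+\sqrt\e\,Y_T$ are at total variation distance $o(1)$, uniformly for bounded
$y$.
\end{lemma}

\begin{proof}
The process $(X-c)/\sqrt\e$ has the same noise as $Y$, and its drift
$b_\e(z)=b(c+\sqrt\e z)/\sqrt\e$ converges to $\A z$ locally uniformly. Stop
both processes on leaving a ball of radius $L$. By Girsanov's formula, the
relative entropy of the stopped paths on $[0,T]$ is at most
$\frac T4\sup_{|z|\le L}|b_\e(z)-\A z|^2\to0$. Apply Pinsker's inequality, and
then let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local}(1)]
We may assume $m=0$ and $U(m)=0$. On the component $G$ of $\{U\le2r_0\}$
containing $0$, the functions $U$, $|x|^2$ and $|\nabla U|^2$ are comparable.
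By \eqref{barrier}, $h=e^{U/2\e}$ therefore satisfies
\[
\LL h\le\Big(C-\frac U{C\e}\Big)h\le C'-r_0h\qquad\text{on }G\,.
\]
Let $\tau$ be the exit time from $G$. For $x\in\E(m)$ we have
$h(x)\le e^{r_0/2\e}$. So for $t\in[1/(2\e),2/\e]$, Dynkin's formula gives
\[
\PP_x[\tau\le t]\le e^{-r_0/\e}(h(x)+C't)\to0\,,\qquad
\EE_x[h(X_t);\tau>t]\le e^{-r_0t}h(x)+C'/r_0\le C\,.
\]
Thus $X_t/\sqrt\e$ is tight as $\e\to0$, uniformly in these $x$ and $t$. The
flow maps $K$ into the interior of $\E(m)$ in a fixed time, and by Gronwall's
lemma $X$ follows it with probability $1-o(1)$. Hence the tightness is also
uniform in $x\in K$ and $t\in[2/(3\e),2/\e]$.

Now let $t\in[1/\e,2/\e]$. Apply the tightness at time $t-T$, and then Lemma
\ref{l:OU}. Since $\A$ is stable, \eqref{cov} shows that the law of $Y_T$
converges in total variation to the Gaussian law $N(0,\HH^{-1})$ as
$T\to\infty$, uniformly for bounded $Y_0$. So the law of $X_t/\sqrt\e$
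converges to $N(0,\HH^{-1})$ in total variation, uniformly in $x$ and $t$. By
dominated convergence, so does the image of $\pi_m$ under $x\mapsto x/\sqrt\e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local}(2)]
By part (1) and the strong Markov property, it suffices to show that $X$ visits
$\E(\M_0)$ by time $1/\e$ with probability $1-o(1)$. This probability is at
least $\beta(\E(\M_0))$, where $\beta=\e\int_0^{1/\e}\delta_xP_t\,dt$. All the
bounds below are uniform in $x\in K$.

By \eqref{growth} and \eqref{barrier}, $\LL U\le C\e-\frac12|\nabla U|^2$ for
$\e\le1$. Dynkin's formula gives $\int|\nabla U|^2d\beta\le C\e$. Let $S$ be
the union of the balls $B(c,L\sqrt\e)$ over all critical points $c$. For small
$\e$ we have $|\nabla U|^2\ge L^2\e/C$ outside $S$, so $\beta(S^c)\le C/L^2$,
with $C$ independent of $L$.

If $c$ is not a minimum, then $\A$ has an unstable eigenvalue, so the trace of
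\eqref{cov} tends to infinity. Choose $T$ such that $\PP[|Y_T|\le L]\le1/4$ for
every starting point. By Lemma \ref{l:OU}, $P_T(z,S^c)\ge1/2$ for
$z\in B(c,L\sqrt\e)$ and small $\e$. Since $\|\beta P_T-\beta\|\le T\e$,
\[
\tfrac12\,\beta\big(B(c,L\sqrt\e)\big)\le\beta P_T(S^c)\le C/L^2+T\e\,.
\]
Therefore $\limsup\beta(\E(\M_0)^c)\le C/L^2$, and $L$ is arbitrary.
\end{proof}

\section{Proof of Proposition \ref{p:res}}\label{s:res}

Fix $p$ and $\lambda$. Total variation can be tested on functions
$F=F_\e\in C_c^\infty(\R^d)$ with $|F|\le1$. Take any such family and put
$\phi=R_\lambda F$. Then $|\phi|\le1$ and, by interior elliptic regularity,
$\phi$ is a $C^2$ solution of
\begin{equation}\label{reseq}
\LL\phi=\lambda\theta^{-1}(\phi-F)\,.
\end{equation}
Passing to a subsequence of any given sequence $\e\to0$, we may assume that
$\pi_m(\phi)\to f(m)$ and $\pi_m(F)\to g(m)$ for all $m\in\M_0$. For a bottom
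$M$, put $\bar g(M)=\sum_{m\in M}\nu(m)g(m)/\nu(M)$. By \eqref{laplace}, it is
enough to prove
\begin{equation}\label{goal}
f(m)=\fa_m\rr_\lambda\,\bar g\,.
\end{equation}
For a stopping time $\tau$ with $\EE_x\tau\le C/\e$, Dynkin's formula and
\eqref{reseq} give
\begin{equation}\label{dynkin}
\phi(x)=\EE_x\phi(X_\tau)+O\big((\e\theta)^{-1}\big)=\EE_x\phi(X_\tau)+o(1)\,.
\end{equation}
Taking $\tau=1/\e$ and using Proposition \ref{p:local}(1), we find that
\begin{equation}\label{flat}
\phi\to f(m)\quad\text{uniformly on compact subsets of }\D(m)\,.
\end{equation}

\subsection{The profile at a saddle}\label{ss:saddle}
Consider a saddle $\sigma$, translated to the origin, and put $H=U(\sigma)$ and
$\kappa=\kappa_\sigma$. Choose eigenvectors $u,v$ with
\[
\A^{\mathsf T}v=\kappa v\,,\quad|v|^2=\kappa\,,\qquad\A u=\kappa u\,,\quad v\cdot u=1\,.
\]
By \eqref{lyap}, $U_0(u)<0$ and $v\cdot\HH^{-1}v=-1$. Every $y\in\R^d$ can thus
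be written as
\begin{equation}\label{coord}
y=-a\HH^{-1}v+z\,,\quad a=v\cdot y\,,\quad z\in v^\perp\,,\qquad\text{and then}\quad
U_0(y)=U_0(z)-a^2/2\,.
\end{equation}
As $\HH$ has index one, $U_0$ is positive definite on $v^\perp$. Hence, near
$0$, the set $\{U\le H\}$ meets $v^\perp$ only at $0$. The two outgoing orbits
are tangent to $\pm u$, so they leave on opposite sides of $v^\perp$. Let
$\sigma^\pm$ be the end of the orbit that leaves into $\{\pm v\cdot x>0\}$. When
$\sigma$ is an exit of a given well, we choose the sign of $v$ so that this
agrees with the earlier labels. Let $\Phi$ be the standard normal distribution
function.

\begin{lemma}\label{l:saddle}
For every $y\in\R^d$, $\phi(\sqrt\e\,y)\to\phi_0(v\cdot y)$, where
$\phi_0=f(\sigma^-)+[f(\sigma^+)-f(\sigma^-)]\Phi$.
\end{lemma}

\begin{proof}
Let $J_r=\{|x|\le r,\ v\cdot x>0,\ U(x)\le H\}$. We first show that
$J_r\subset\D(\sigma^+)$ for small $r$. If not, fix a small $r_1$ and take
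$x_n\to0$ in $J_{r_1}\setminus\D(\sigma^+)$. The orbit of $x_n$ enters
$\{U<H\}$ at once, so it can neither converge to $0$ nor cross $v^\perp$ inside
the ball of radius $r_1$. It therefore stays in $J_{r_1}$ until it reaches the
sphere $|x|=r_1$, at a point $z_n$ and a time tending to infinity. A limit point
of $(z_n)$ has its whole backward orbit in $\overline{J_{r_1}}$, so it lies on
the orbit from $0$ to $\sigma^+$. This is impossible, because $\D(\sigma^+)$ is
open and $z_n\notin\D(\sigma^+)$.

Fix such an $r$, and let $G=\{|x|<r,\ v\cdot x>0,\ U<H-L\e\}$ and
$h=e^{(U-H)/2\e}$. On $G$ we have $|\nabla U|^2\ge(H-U)/C\ge L\e/C$. For a
large fixed $L$, \eqref{barrier} therefore gives $\LL h\le0$ and $\LL U\le-\e$
on $G$. So the exit time $\tau$ from $G$ satisfies $\EE_x\tau\le C/\e$, and
$\PP_x[U(X_\tau)=H-L\e]\le e^{L/2}h(x)$. Off this event, $X_\tau$ lies in the
compact subset $J_r\cap\{|x|=r\}$ of $\D(\sigma^+)$. By \eqref{dynkin} and
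\eqref{flat},
\begin{equation}\label{cone}
|\phi(x)-f(\sigma^\pm)|\le2e^{L/2}h(x)+o(1)\qquad
\text{uniformly for }|x|<r\,,\ \pm v\cdot x>0\,.
\end{equation}
Here the negative side is symmetric, and the bound is trivial where
$U\ge H-L\e$.

Fix $T$ and start $Y$ at $y$. By \eqref{dynkin} and Lemma \ref{l:OU},
$\phi(\sqrt\e y)=\EE\phi(\sqrt\e Y_T)+o(1)$. With \eqref{cone} and bounded
convergence, this yields
\[
\limsup_{\e\to0}\Big|\phi(\sqrt\e y)-\sum_\pm f(\sigma^\pm)\,\PP[\pm v\cdot Y_T>0]\Big|
\le C\,\EE\big[1\wedge e^{U_0(Y_T)/2}\big]\,.
\]
Now let $T\to\infty$. The variable $v\cdot Y_T$ is Gaussian with mean
$e^{\kappa T}v\cdot y$ and variance $e^{2\kappa T}-1$. Hence
$\PP[v\cdot Y_T>0]\to\Phi(v\cdot y)$, and $|v\cdot Y_T|\to\infty$ in
probability. The remainder $Y_T-(v\cdot Y_T)u$ is an Ornstein--Uhlenbeck process
in $v^\perp$, where $\A$ is stable, so it is tight. Since $U_0(u)<0$, we get
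$U_0(Y_T)\to-\infty$ in probability, and the right-hand side tends to zero.
\end{proof}

\subsection{The flux identity}
\begin{lemma}\label{l:flux}
Let $W$ be a well with bottom $M$ and depth $\xi\le d^{(p)}$. Then
\begin{equation}\label{flux}
\sum_{\sigma\text{ exit of }W}\omega(\sigma)\,[f(\sigma^+)-f(\sigma^-)]
=\lambda\,\mathbf 1\{\xi=d^{(p)}\}\sum_{m\in M}\nu(m)\,[f(m)-g(m)]\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be the height of $W$. Choose $r$ so small that the closed balls of
radius $2r$ around the exits are disjoint, that $U>U(M)$ on them, and that in
each of them $\overline W$ coincides with
$\{U\le H,\ v_\sigma\cdot(x-\sigma)\le0\}$. By Lemma \ref{l:morse}(1), the set
$\{U\le H\}\setminus\bigcup_\sigma B(\sigma,r)$ splits into two disjoint compact
sets: its part $K_1$ in $\overline W$, and the rest $K_0$.

Take $\zeta\in C_c^\infty(\R^d)$ equal to $1$ near $K_1$ and to $0$ near $K_0$.
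Take $\zeta_\sigma\in C_c^\infty(B(\sigma,2r))$ equal to $1$ on $B(\sigma,r)$,
and a smooth $\chi$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$.
Define the cutoff
\[
\psi=\Big(1-\sum_\sigma\zeta_\sigma\Big)\zeta
+\sum_\sigma\zeta_\sigma\,\chi\Big(\frac{v_\sigma\cdot(x-\sigma)}{\sqrt\e}\Big)\,.
\]
For small $\e$, $\psi=i$ on a fixed neighborhood of $K_i$, $i=0,1$. By
\eqref{sde}, the adjoint of $\LL$ with respect to $\mu_\e$ is
$\LL^*=\e\Delta-(2\nabla U+b)\cdot\nabla$, so
\begin{equation}\label{ibp}
(2\pi\e)^{-d/2}\int\psi\,\LL\phi\;e^{(H-U)/\e}dx
=(2\pi\e)^{-d/2}\int\phi\,\LL^*\psi\;e^{(H-U)/\e}dx\,.
\end{equation}
The minimum of $U$ on the support of $\psi$ is attained only on $M$, near which
$\psi=1$. By \eqref{reseq} and Laplace's method, the left-hand side equals
\[
\lambda\,e^{(\xi-d^{(p)})/\e}\Big(\sum_{m\in M}\nu(m)[f(m)-g(m)]+o(1)\Big)\,,
\]
which converges to the right-hand side of \eqref{flux}.

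Outside the balls $B(\sigma,r)$, the function $\LL^*\psi$ is $O(1/\e)$ and is
supported in a fixed compact subset of $\{U>H\}$, so this region contributes
$o(1)$. In $B(\sigma,r)$, put $x=\sigma+\sqrt\e y$ and use the coordinates
\eqref{coord}. There $\LL^*\psi$ vanishes unless $|a|\le1$, is $O(1+|y|)$, and
converges to
\[
\kappa\chi''(a)-v\cdot(2\HH+\A)y\;\chi'(a)
=\kappa\chi''(a)+(\kappa a-2v\cdot\HH z)\,\chi'(a)\,.
\]
For $|a|\le1$ we also have $(U-H)/\e\ge|y|^2/C-C$, provided $r$ is small. By
Lemma \ref{l:saddle} and dominated convergence, the contribution of the ball
tends to
\[
(2\pi)^{-d/2}\int\phi_0(a)\big[\kappa\chi''(a)+(\kappa a-2v\cdot\HH z)\chi'(a)\big]
e^{a^2/2-U_0(z)}\,dy\,.
\]
The term odd in $z$ integrates to zero. Linear coordinates on $v^\perp$ in which
$U_0$ is half the squared norm bring $\HH$ to the form
$\operatorname{diag}(-1,1,\dots,1)$, so the Jacobian is $|\det\HH|^{-1/2}$.
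Integrating in $z$, and then by parts in $a$, leaves
\[
\frac{\kappa}{\sqrt{2\pi|\det\HH|}}\int\phi_0\,(e^{a^2/2}\chi')'\,da
=-\frac{\kappa}{\sqrt{2\pi|\det\HH|}}\int\phi_0'\,e^{a^2/2}\chi'\,da
=\omega(\sigma)[f(\sigma^+)-f(\sigma^-)]\,,
\]
since $\phi_0'e^{a^2/2}=[f(\sigma^+)-f(\sigma^-)]/\sqrt{2\pi}$ and
$\int\chi'=-1$.
\end{proof}

\subsection{Identification of the limit}
We now deduce \eqref{goal} from \eqref{flux}.

First, $f$ is constant on the minima of any well $W$ of depth at most
$d^{(p)}$. We argue by induction on the number of minima. If there are several,
Lemma \ref{l:morse}(2) distributes them among smaller wells, of depth less than
$d^{(p)}$, which their exits join into a connected graph. By induction $f$ is
constant on each of these wells. By \eqref{flux} it is harmonic on the graph,
with the weights $\omega(\sigma)$, and so it is constant.

Consequently, for every bottom $M$ with $\Xi(M)\le d^{(p)}$, \eqref{flux} reads
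\begin{equation}\label{flux2}
\frac1{\nu(M)}\sum_{\sigma\text{ exit of }W(M)}\omega(\sigma)[f(\sigma^+)-f(M)]
=\lambda\,\mathbf 1\{\Xi(M)=d^{(p)}\}\,[f(M)-\bar g(M)]\,.
\end{equation}
Suppose that $k<p$ and that $f$ is constant on each state of level $k$, as it
is for $k=1$. Since $d^{(k)}<d^{(p)}$, \eqref{flux2} gives
$\widehat{\mathfrak L}^{(k)}f=0$. So $f$ is constant on the closed irreducible
classes, and hence on each state of level $k+1$. By induction, $f$ is constant
on each state of level $p$.

Next, let $M\in\V^{(p)}$ with $\Xi(M)>d^{(p)}$. Sum \eqref{flux} over all wells
of height $U(M)+d^{(p)}$ inside $W(M)$. Each exit occurs twice, with opposite
orientations, so the left-hand sides cancel. The bottoms of the wells of depth
exactly $d^{(p)}$ partition $M$. Therefore $f(M)=\bar g(M)$. Together with
\eqref{flux2} and Lemma \ref{l:tree}, this proves
\[
\widehat{\mathfrak L}^{(p)}f=0\ \text{ on }\N^{(p)}\,,\qquad
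\widehat{\mathfrak L}^{(p)}f=\lambda(f-\bar g)\ \text{ on }\V^{(p)}\,.
\]
The first equation says that $f$ is the harmonic extension of its restriction
to $\V^{(p)}$, that is, $f(m)=\sum_M\fa_m(M)f(M)$. For such a function,
$\widehat{\mathfrak L}^{(p)}f$ agrees on $\V^{(p)}$ with the generator of the
trace $\y^{(p)}$ applied to $f$. The second equation therefore gives
$f=\rr_\lambda\bar g$ on $\V^{(p)}$. This proves \eqref{goal}, and Proposition
\ref{p:res}.\qed

\appendix
\section{Construction of the tree-structure}\label{app}

This appendix concerns only the landscape of $U$. We use the fact that, as
$\eta\downarrow0$, the component of $\{U\le H+\eta\}$ containing a given point of
$\{U\le H\}$ decreases to its component in $\{U\le H\}$.

\begin{lemma}\label{l:morse}
\begin{enumerate}
\item For $H<\infty$, the set $\{U\le H\}$ consists of the closures of the
finitely many wells of height $H$, and of isolated local minima. Two such
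closures meet exactly at their common exits.
\item If a well $W$ contains several minima, they are distributed among wells
$W_1,\dots,W_n\subset W$, $n\ge2$, of a common smaller height, whose closures
form a component of a sublevel set. In particular, the exits of the $W_i$ join
them into a connected graph.
\end{enumerate}
\end{lemma}

\begin{proof}
Each well contains a minimum, so there are finitely many of height $H$. Let
$U(x)=H$, with $x$ not a local minimum. By the implicit function theorem or the
Morse lemma, $x$ has small neighborhoods in which $\{U<H\}$ is dense in
$\{U\le H\}$ and is connected, unless $x$ is a saddle. In that case there are
two local components, and each contains one outgoing orbit, by the paragraph
preceding Lemma \ref{l:saddle}. This proves (1).

For (2), let $H'$ be the least level at which all the minima of $W$ lie in one
component of $\{U\le H'\}$. It is smaller than the height of $W$. Apply (1) to
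this component. The minimality of $H'$ forces $n\ge2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:tree}]
The assertions hold at level $1$. Assume them at level $p$, and call a state $M$
\emph{active} if $\Xi(M)\le d^{(p)}$. The closed irreducible classes of
$\y^{(p)}$ are the sets $\mathscr C\cap\V^{(p)}$, where $\mathscr C$ is such a
class for $\widehat\y^{(p)}$. We claim that the union of the states in
$\mathscr C\cap\V^{(p)}$ is a bottom with $\Xi>d^{(p)}$. Inactive states are
absorbing, so we may assume that all states in $\mathscr C$ are active.

Take $M\in\mathscr C\cap\V^{(p)}$ and put $H=U(M)+d^{(p)}$. Let $Z$ be the
component of $\{U\le H\}$ containing $M$, and let $W_1=W(M),W_2,\dots,W_n$ be
the wells of height $H$ in $Z$. If an active state $M'$ meets $Z$, then $W(M')$
has height at most $H$, since otherwise it would contain $Z$ and be deeper than
$d^{(p)}$. So $W(M')$ lies in some $W_i$, and the jumps from $M'$ lead to states
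meeting $Z$. Starting from $M$, this applies to every $M'\in\mathscr C$.

If $W(M')\ne W_i$, the jumps from $M'$ stay in $W_i$. Since the chain must
return to $M$, any $W_i$ containing a state of $\mathscr C$ equals $W(M_i)$ for
some $M_i\in\mathscr C$. Every neighbor of that $W_i$ then contains a state of
$\mathscr C$ too. As $Z$ is connected, every $W_i$ is of this form. Hence no
$W_i$ is deeper than $d^{(p)}$, and $\mathscr C\cap\V^{(p)}$ consists of the
bottoms of those of depth exactly $d^{(p)}$. Their union is the set of
minimizers of $U$ on $Z$, which is the bottom of a well slightly higher than
$H$. This proves the claim.

If $p<\q$, it follows that $d^{(p+1)}>d^{(p)}$. Also $d^{(p+1)}<\infty$, because
only $\M_\star$ has $\Xi=\infty$. The states of $\N^{(p+1)}$ are active at level
$p$, so they have $\Xi<d^{(p+1)}$ and keep their jumps at level $p+1$. These
jumps lead eventually to a recurrent state of $\y^{(p)}$, hence into
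$\V^{(p+1)}$. Finally, $\Xi$ takes finitely many values, so the recursion stops.
\end{proof}

\subsection*{Agreement with the original definition}
The definition in \cite{LLS2} and \cite[Appendix A]{Lee} uses the communication
height $\Theta$, the least maximum of $U$ along a path between two sets. Let
$\widetilde M$ be the set of minima outside $M$ that are not higher than $M$.
Then $\Theta(M,\widetilde M)$ is the height of $W(M)$, so the depths agree. In
that definition, the states of $\N^{(p)}$ inherit their rates from level $p-1$,
summed over merged targets, and the states of $\V^{(p)}$ with $\Xi>d^{(p)}$ are
absorbing. The same holds for \eqref{gen}.

For $\Xi(M)=d^{(p)}$, the original rate from $M$ to $M'$ is
$\nu(M)^{-1}\sum\omega(\sigma)$. The sum is over the saddles with
$U(\sigma)=\Theta(M,\widetilde M)=\Theta(M,M')$ that have an end in $M'$, and an
end linked to $M$ by a possibly empty chain of lower saddles. By Lemma
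\ref{l:morse}(2) and induction, the last condition says that this end lies in
$W(M)$. (For $p=1$ the chain is required to be empty. This changes nothing, as
a well of depth $d^{(1)}$ contains only one minimum.) Since wells are nested or
disjoint, a bottom $M'$ disjoint from $M$ lies either inside $W(M)$ or outside
it, and $\Theta(M,M')=U(\sigma)$ selects the second case. The sum is therefore
over the exits of $W(M)$ with $\sigma^+\in M'$, as in \eqref{gen}.

\end{document}
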